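\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Collapsing products with cubes]{Collapsing products with cubes, with
applications to stable $\cZ$-compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose the product of a locally compact ANR $X$ with the Hilbert cube is
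$\cZ$-compactifiable. We decide whether a finite-dimensional cube must do as
well. In general it need not, even for a contractible locally finite
polyhedron. If $X$ has finite dimension $n\geq3$, then a cube of dimension
$2n+2$ always suffices, and there are polyhedra for which the least dimension
that suffices is exactly $n-1$.
\end{abstract}
\maketitle

This paper concerns the amount of stabilization that a space needs before it
can be given a $\cZ$-boundary. Chapman and Siebenmann \cite{ChSi76}
characterized the $\cZ$-compactifiable Hilbert cube manifolds. They asked
whether a locally compact ANR $X$ must be $\cZ$-compactifiable whenever its
product with the Hilbert cube $Q=I^{\infty}$ is. A $2$-dimensional polyhedron
of Guilbault \cite{Gui01} shows that the factor $Q$ cannot simply be dropped.
That leaves open how much of it has to be kept.

Call $X$ \emph{stably $\cZ$-compactifiable} if $X\times Q$ is
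$\cZ$-compactifiable. In that case let $s(X)$ be the least
$q\in\{0,1,\dots,\infty\}$ for which $X\times I^{q}$ is
$\cZ$-compactifiable. We answer three questions.

\begin{itemize}
\item[\textbf{i)}] Is $s(X)\leq1$? Failing that, is there one finite bound for
all finite-dimensional polyhedra?

\item[\textbf{ii)}] Is $s(X)$ always finite?

\item[\textbf{iii)}] Is $s(X)$ finite whenever the ANR $X$ is finite-dimensional?
\end{itemize}

\noindent The answers to i) and ii) are negative, and the answer to iii) is positive.

\begin{theorem}\label{T:A}
For every $n\geq3$ there is a contractible, locally finite, $n$-dimensional
polyhedron $P^{n}$ such that $P^{n}\times I^{q}$ is $\cZ$-compactifiable if and
only if $q\geq n-1$.
\end{theorem}

\begin{theorem}\label{T:B}
There is a contractible locally finite polyhedron $P^{\infty}$ such that
$P^{\infty}\times Q$ is $\cZ$-compactifiable, but $P^{\infty}\times I^{q}$ is
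not $\cZ$-compactifiable for any finite $q$.
\end{theorem}

\begin{theorem}\label{T:C}
If $X$ is a stably $\cZ$-compactifiable locally compact ANR of dimension
$n<\infty$, then $s(X)\leq\max\{2n+2,7\}$.
\end{theorem}

Two earlier theorems come closest to these. Ferry \cite{Fer00} proved that
$s(X)\leq2n+5$ when $X$ is an $n$-dimensional \emph{polyhedron}. This is the
tool by which \cite{Gui14} turns results on Hilbert cube manifolds into weak
$\cZ$-structures on groups. Gu and Guilbault \cite{GuGu20} proved that
$s(X)\leq1$ when $X$ is a \emph{manifold} of dimension at least $5$. To our
knowledge, no space with $s(X)\geq2$ was known. Theorem \ref{T:A} shows that
the linear growth in Ferry's estimate is necessary. Theorem \ref{T:C} lowers
his estimate and extends it to ANRs that have no triangulation.

Our starting point is an idea of Guilbault and Gulbrandsen \cite{GuGul23}. They
obtain $\cZ$-compactifications from infinite sequences of \emph{track-faithful}
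deformation retractions, meaning those whose tracks stay in the fibers of the
retraction. We use that idea in three ways. It compactifies our examples once
the cube is large enough. An approximate converse to it yields an obstruction
when the cube is smaller. Finally, approximately track-faithful deformations
let us carry a compactification from a manifold over to an ANR.

Several other ingredients have precedents. Collapsing a product onto a graph
is a technique from the work of Dierker \cite{Die68}, Lickorish \cite{Lic70} and
Cohen \cite{Coh75} on Zeeman's conjecture. Like the dunce hat \cite{Zee64} and
the example in \cite{Gui01}, our polyhedra exploit a fold that is invisible to
homotopy theory. Berstein, Cohen and Connelly \cite{BCC78} found, for each $q$,
compact contractible polyhedra whose products with $I^{q}$ are not PL
collapsible. Those spaces do collapse in the track-faithful sense, so a
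different kind of obstruction is needed here.

Section \ref{S:setting} recalls the collapsing theorem and proves its
approximate converse. The examples are built in Section \ref{S:examples}. We
collapse their products with large cubes in Section \ref{S:collapse}, and
obstruct their products with small cubes in Section \ref{S:obstruction}. The
three theorems are proved in Section \ref{S:compactifications}. Section
\ref{S:applications} gives two further consequences and records what remains open.

\section{The general setting}\label{S:setting}

All spaces are locally compact, separable and metrizable, and $I=[0,1]$. A
\emph{$\cZ$-compactification} of $X$ is a compact metric space
$\overline{X}=X\sqcup Z$, with $Z$ closed, for which there is a homotopy
$H:\overline{X}\times I\rightarrow\overline{X}$ with $H_{0}=\id$ and
$H_{t}(\overline{X})\subseteq X$ for all $t>0$. If $X$ has one, so does its
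product with any compactum. A \emph{neighborhood of infinity} is a subset whose
complement has compact closure.

\subsection{Compact collapses}

A strong deformation retraction $H$ of $K$ onto $A$ is \emph{track-faithful} if
$H_{1}H_{t}=H_{1}$ for all $t$. If $K$ is compact and such an $H$ exists, we
write $K\searrow A$ and call $H_{1}:K\rightarrow A$ a \emph{compact collapse}.
The terminology is that of \cite{GuGul23}; these maps are the contractible
retractions of \cite{Fer80}. Their point inverses are contractible, and the
inverse image of an interior point of $A$ is that point alone.

We will use the following rules freely. The first three are in
\cite[\S 4]{GuGul23}, and the last two are immediate from the definition.

\begin{itemize}
\item PL collapses of compact polyhedra are compact collapses.

\item If $K\searrow A$ and $A\searrow A'$, then $K\searrow A'$.

\item If $K$ and $K'$ are compact subsets of a space and $K\searrow K\cap K'$,
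then $K\cup K'\searrow K'$.

\item If $K\searrow A$ and $T$ is compact, then $K\times T\searrow A\times T$.

\item If a track-faithful deformation retraction of a compactum $K$ onto $A$
descends through a surjection $\pi:K\rightarrow K'$, then $K'\searrow\pi(A)$.
\end{itemize}

\begin{theorem}[Guilbault--Gulbrandsen]\label{T:GG}
Suppose $X$ is the union of compacta $X_{0}\subseteq X_{1}\subseteq\cdots$ with
$X_{j-1}\subseteq\Int X_{j}$ and $X_{j}\searrow X_{j-1}$ for all $j\geq1$. Then
$X$ deformation retracts onto $X_{0}$, and the inverse limit of the collapses
is a $\cZ$-compactification of $X$.
\end{theorem}

This is the main theorem of \cite[\S 5.2]{GuGul23}. The insulation hypothesis
made there holds because the collapses have trivial point inverses over
interior points. By \cite[\S 1]{GuGul23}, the inverse limit then induces the
given topology on $X$.

\subsection{An approximate converse}

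An arbitrary $\cZ$-compactification need not be presented by collapses. It does
supply a deformation whose tracks nearly stay in the fibers of a suitable map.
We need this only for maps to the circle $\R/\Z$.

\begin{lemma}\label{L:converse}
Let $X$ be $\cZ$-compactifiable, $K\subseteq X$ compact, and
$\theta:X-K\rightarrow\R/\Z$ a map. Then there are open neighborhoods of
infinity $\Omega'\subseteq\Omega\subseteq X-K$, a map
$f:\Omega\rightarrow\R/\Z$ homotopic to $\theta|_{\Omega}$, and a homotopy
$h:\Omega'\times I\rightarrow\Omega$ such that
\begin{enumerate}
\item $h_{0}$ is the inclusion and $h_{1}(\Omega')$ has compact closure in $X$, and

\item the image under $f$ of each track of $h$ has diameter less than $1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline{X}=X\sqcup Z$ and $H$ be as in the definition. Choose open
neighborhoods $O'$ and $O$ of $Z$ in $\overline{X}$ with
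$\overline{O'}\subseteq O$ and $\overline{O}\cap K=\varnothing$. For some
$t_{0}>0$ the set $H(\overline{O}\times[0,t_{0}])$ misses $K$. So
$f=\theta H_{t_{0}}$ is defined on the compact set $\overline{O}$, and on
$\Omega=O\cap X$ it is homotopic to $\theta$.

By compactness there is a $t_{1}>0$ such that, for every $x\in\overline{O'}$,
the set $H(\{x\}\times[0,t_{1}])$ lies in $O$ and its image under $f$ has
diameter less than $1/4$. Let $\Omega'=O'\cap X$ and
$h_{t}=H_{tt_{1}}|_{\Omega'}$. Then $h_{1}(\Omega')$ lies in the compact subset
$H_{t_{1}}(\overline{X})$ of $X$.
\end{proof}

\section{Examples}\label{S:examples}

Our building block is a ball attached at one point to a circle. A disk inside
the ball is dragged once around the circle and then wrapped over the boundary
of the ball.

\begin{example}\label{E:L}
Fix $n\geq3$. Let $D$ be an $n$-simplex, with boundary $S$ and a vertex $p$.
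Let $J\subseteq D$ be an $(n-1)$-simplex having $p$ as one vertex and its other
vertices in the interior of $D$. Put $B=S\cup J$, and note that
$S\cap J=\{p\}$. Fix an $(n-1)$-simplex $\Delta$ in the relative interior of $J$.

Let $C=\R/\Z$, and form $Y=C\vee S$ by identifying $0$ with $p$. The universal
cover $\widetilde{Y}$ is the line $\R$ with a copy $S_{k}$ of $S$ attached at
each integer $k$. Let $\tau$ be the deck transformation taking $S_{k}$ to
$S_{k+1}$. Choose a PL map $\widetilde{\varphi}:J\rightarrow\widetilde{Y}$ such that
\begin{itemize}
\item $\widetilde{\varphi}(p)=0$,

\item $\widetilde{\varphi}$ maps $(\Delta,\partial\Delta)$ to $(S_{1},\{1\})$
with degree one, and

\item $\widetilde{\varphi}$ maps $J-\Delta$ into $[0,1]\subseteq\R$.
\end{itemize}
Let $\varphi:J\rightarrow Y$ be its projection. Define $L=L^{n}$ by attaching
$D$ to $Y$ along $B$, using the identity on $S$ and $\varphi$ on $J$. Write
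$\chi:D\rightarrow L$ for the resulting map.

The space $L$ is an $n$-dimensional polyhedron. To see this, triangulate $J$
and $Y$ so that $\varphi$ is simplicial, and extend the triangulation of $B$
over $D$. Order the vertices, with $p$ first, so that $\varphi$ is weakly
order-preserving. Then $L$ is the realization of a finite simplicial set, and
realizations of simplicial sets are triangulable \cite[\S 4.6]{FrPi90}.

An infinite cyclic cover $\widetilde{L}$ of $L$ is obtained by attaching copies
$D_{k}$ of $D$ to $\widetilde{Y}$. The corresponding map
$\chi_{k}:D\rightarrow\widetilde{L}$ identifies $S$ with $S_{k}$ and equals
$\tau^{k}\widetilde{\varphi}$ on $J$. The retraction
$\widetilde{Y}\rightarrow\R$ that crushes each $S_{k}$ extends equivariantly
over $\widetilde{L}$, by the Tietze Extension Theorem. It induces a retraction
$\theta:L\rightarrow C$, and $\widetilde{L}$ is the pullback of
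$\R\rightarrow C$ under $\theta$.
\end{example}

\begin{example}\label{E:P}
For $j\geq0$, let $C_{j}\subseteq\R^{2}$ be the circle of radius $j+1$ about
the origin, identified with $C$ by the angular coordinate. Given integers
$n_{1},n_{2},\ldots\geq3$, form $P$ from $\R^{2}$ by attaching, for each
$j\geq1$, a copy $L_{j}$ of $L^{n_{j}}$ along $C=C_{j}$. As above, $P$ is a
locally finite polyhedron. We call it $P^{n}$ when every $n_{j}$ equals $n$, and
$P^{\infty}$ when $n_{j}=j+2$.

Let $P_{j}$ be the union of the disk bounded by $C_{j}$ with
$L_{1},\dots,L_{j}$. These compacta exhaust $P$, and
$P_{j-1}\subseteq\Int P_{j}$. The angular coordinate and the retractions
$L_{j}\rightarrow C_{j}$ combine to a map $\theta:P-\{0\}\rightarrow\R/\Z$.
\end{example}

\section{Collapses of products with cubes}\label{S:collapse}

We begin with two versions of collapsing onto a graph. Both are in the spirit
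of \cite{Die68,Lic70,Coh75}, and we prove them in the forms we need.

\begin{lemma}\label{L:prism}
Let $(K,K_{0})$ be a compact polyhedral pair. Then
\begin{enumerate}
\item $K\times I\searrow(K\times\{0\})\cup(K_{0}\times I)$, and

\item for $1\leq q<\infty$ and any map $\iota:K\rightarrow\Int I^{q}$,
\[
K\times I^{q}\searrow\{(x,\iota(x))\mid x\in K\}\cup(K_{0}\times I^{q}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first assertion, take the simplices $\sigma$ not in $K_{0}$ in order of
decreasing dimension, and collapse $\sigma\times I$ from its top face.

For the second, apply a homeomorphism of $K\times I^{q}$ over $K$ that moves
each $\iota(x)$ to the center of the cube. Now view $I^{q}$ as the cone on
$\partial I^{q}$ with apex at the center. The product of the first collapse
with $\partial I^{q}$ descends to $K\times I^{q}$, since all identifications
take place in its fixed set.
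\end{proof}

\begin{lemma}\label{L:graph}
Let $\varphi:J\rightarrow Y$ be a PL map from a PL ball to a compact
polyhedron, let $p\in J$, and let $\Gamma=\{(\varphi(x),x)\mid x\in J\}$. Then
$Y\times J\searrow(Y\times\{p\})\cup\Gamma$.
\end{lemma}

\begin{proof}
Triangulate $J$ so that it collapses simplicially to $p$ and $\varphi$ takes
each simplex linearly into a simplex of $Y$. Consider an elementary collapse
across a simplex $\sigma=a\ast\beta$ with free face $\beta$. Put
$\Lambda=a\ast\partial\beta$, and let $\Gamma_{\sigma}$ be the part of $\Gamma$
over $\sigma$. It suffices to show that
\[
Y\times\sigma\searrow(Y\times\Lambda)\cup\Gamma_{\sigma}.
\]

Let $v$ be the vector from $a$ to the barycenter of $\beta$. For $x\in\Lambda$,
let $\ell(x)$ be the barycentric coordinate of $x$ at $a$. The map
$(x,t)\mapsto x+t\ell(x)v$ takes $\Lambda\times I$ onto $\sigma$. It crushes
$\{x\}\times I$ when $x\in\partial\beta$ and makes no other identifications. By
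linearity there is a fixed vector $w$ with
$\varphi(x+t\ell(x)v)=\varphi(x)+t\ell(x)w$. Let
\[
A=\{(\varphi(x)+uw,\,x)\mid x\in\Lambda,\ 0\leq u\leq\ell(x)\},
\]
a subpolyhedron of $Y\times\Lambda$. Apply Lemma \ref{L:prism}(1) to the pair
$(Y\times\Lambda,\,A\cup(Y\times\partial\beta))$. The resulting collapse
descends to $Y\times\sigma\searrow(Y\times\Lambda)\cup\Sigma$, where
\[
\Sigma=\{(\varphi(x)+s\ell(x)w,\ x+t\ell(x)v)\mid x\in\Lambda,\ (s,t)\in I^{2}\}.
\]

If $w=0$, then $\Sigma=\Gamma_{\sigma}$ and we are done. Otherwise $\Sigma$ is
obtained from $\Lambda\times I^{2}$ by crushing each square $\{x\}\times I^{2}$
with $x\in\partial\beta$. Its intersection with $Y\times\Lambda$ is given by
$t=0$, and $\Gamma_{\sigma}$ is given by $s=t$. The square collapses onto the
union of its bottom side and its diagonal. The product of that collapse with
$\Lambda$ descends to $\Sigma$, and this completes the proof.
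\end{proof}

\begin{proposition}\label{P:block}
There is a point $c\in\Int I^{n-1}$ with
$L^{n}\times I^{n-1}\searrow C\times\{c\}$.
\end{proposition}

\begin{proof}
Choose a PL homeomorphism $\iota$ of $J$ onto a smaller concentric cube
$J'\subseteq\Int I^{n-1}$, and let $c=\iota(p)$. Extend $\iota$ by sending $S$
to $c$, and then to a map $\iota:D\rightarrow J'$. Consider
\[
(\chi,\iota):D\rightarrow L\times I^{n-1}.
\]
This map is injective. Indeed, $\chi$ takes $D-B$ bijectively onto $L-Y$ and is
injective on $S$, while $\iota$ separates each point of $J-\{p\}$ from all other
points of $B$. So its image $D'$ is a ball. That ball meets $Y\times I^{n-1}$ in
$(S\times\{c\})\cup\Gamma$, where $\Gamma=\{(\varphi(x),\iota(x))\mid x\in J\}$.

Apply Lemma \ref{L:prism}(2) to $(D,B)$, then collapse $I^{n-1}$ onto $J'$, and
then apply Lemma \ref{L:graph}. We get
\[
L\times I^{n-1}\searrow(Y\times I^{n-1})\cup D'\searrow(Y\times J')\cup
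D'\searrow(Y\times\{c\})\cup D'.
\]
The last space is the union of the circle $C\times\{c\}$ and the ball $D'$,
which meet in one point. Collapse $D'$ to that point.
\end{proof}

\begin{corollary}\label{C:stages}
In Example \ref{E:P}, if $n_{j}-1\leq q\leq\infty$, then
$P_{j}\times I^{q}\searrow P_{j-1}\times I^{q}$.
\end{corollary}

\begin{proof}
By the product rule we may assume that $q=n_{j}-1$. Let $A_{j}$ be the annulus
between $C_{j-1}$ and $C_{j}$, so that $P_{j}=P_{j-1}\cup A_{j}\cup L_{j}$. By
Lemma \ref{L:prism}(2), collapse $A_{j}\times I^{q}$ onto
$(A_{j}\times\{c\})\cup(\partial A_{j}\times I^{q})$. What is left is the union
of $L_{j}\times I^{q}$ and $(P_{j-1}\times I^{q})\cup(A_{j}\times\{c\})$, and
these two sets meet in $C_{j}\times\{c\}$. Apply Proposition \ref{P:block} to
the first of them. Finally, collapse $A_{j}\times\{c\}$ onto
$C_{j-1}\times\{c\}$.
\end{proof}

\section{An obstruction for small cubes}\label{S:obstruction}

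Throughout this section $L=L^{n}$ and $q\leq n-2$. Homology is singular, with
coefficients in $\Z/2$. Every pair that occurs consists of an ANR and a closed
ANR subset. Such an inclusion is a cofibration, so excision holds in its strong
form: attaching the pair to another space along the subset does not change
relative homology.

For an open set $U\subseteq\widetilde{L}\times I^{q}$ and a subset
$A\subseteq\widetilde{L}$, write $U|A=U\cap(A\times I^{q})$. We use the same
notation in $D\times I^{q}$. Say that $U$ \emph{carries} $S_{k}$ if
\[
H_{n-1}(U|S_{k})\rightarrow H_{n-1}(S_{k}\times I^{q})\cong\Z/2
\]
is onto. The next proposition rests on a simple observation. A chain bounded by
$S_{0}$ has to cover $D_{0}$, and in doing so it covers $S_{1}$.

\begin{proposition}\label{P:carry}
Let $U\subseteq U'$ be open subsets of $\widetilde{L}\times I^{q}$ for which
$H_{n-1}(U)\rightarrow H_{n-1}(U',U'|\R)$ is zero. If $U$ carries $S_{0}$, then
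$U'$ carries $S_{1}$.
\end{proposition}

\begin{proof}
Choose $z\in H_{n-1}(U|S_{0})$ mapping to the generator. By the exact sequence
of the triple $(U',U'|\widetilde{Y},U'|\R)$, the image of $z$ in
$H_{n-1}(U'|\widetilde{Y},U'|\R)$ is the boundary of a class
\[
w\in H_{n}(U',U'|\widetilde{Y})\cong\bigoplus_{k\in\Z}H_{n}(V_{k},V_{k}|B),
\qquad V_{k}=(\chi_{k}\times\id)^{-1}(U')\subseteq D\times I^{q}.
\]
The group $H_{n}(D,B)\cong\Z/2$ has a generator with boundary $[S]$. Hence
\[
\partial:H_{n}(\widetilde{L},\widetilde{Y})\rightarrow H_{n-1}(\widetilde{Y},\R)
\]
is the isomorphism taking each $[D_{k}]$ to $[S_{k}]$. The image of $w$ in
$H_{n}(\widetilde{L},\widetilde{Y})$ is therefore $[D_{0}]$. So, with
$V=V_{0}$, the component $w_{0}\in H_{n}(V,V|B)$ of $w$ maps to the generator of
$H_{n}(D\times I^{q},B\times I^{q})$.

Choose an $n$-simplex $E$ in the interior of $D$ that has $\Delta$ as a face
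and satisfies $E\cap J=\Delta$. Let $E^{\ast}$ be the closure of $D-E$, and
$\Delta^{\ast}$ the closure of $\partial E-\Delta$. Consider the composition
\begin{align*}
H_{n}(V,V|B) &  \longrightarrow H_{n}(V,V|E^{\ast})\cong H_{n}(V|E,V|\partial E)\\
&  \overset{\partial}{\longrightarrow}H_{n-1}(V|\partial E,V|\Delta^{\ast})
\cong H_{n-1}(V|\Delta,V|\partial\Delta).
\end{align*}
It is natural in the open set $V$. When $V$ is replaced by all of
$D\times I^{q}$, each arrow is an isomorphism between copies of $\Z/2$. Thus the
image of $w_{0}$ maps to the generator of
$H_{n-1}(\Delta\times I^{q},\partial\Delta\times I^{q})$. Now $\chi_{0}$ takes
$(\Delta,\partial\Delta)$ to $(S_{1},\{1\})$ with degree one. Applying
$\chi_{0}\times\id$, we obtain a class
\[
y\in H_{n-1}(U'|S_{1},\,U'|\{1\})
\]
that maps to the generator of $H_{n-1}(S_{1}\times I^{q},\{1\}\times I^{q})$.

The bound on $q$ enters only at this point. The set $U'|\{1\}$ is open in a
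copy of $I^{q}$, and $n-2\geq\max\{q,1\}$, so $H_{n-2}(U'|\{1\})=0$.
Consequently $y$ lifts to $H_{n-1}(U'|S_{1})$, and $U'$ carries $S_{1}$.
\end{proof}

\begin{corollary}\label{C:descent}
Let $g:\widetilde{L}\times I^{q}\rightarrow\R$ be a map with $g\tau=g+1$, and
put $U_{s}=g^{-1}(-\infty,s)$. Then, for some $s$, the homomorphism
\[
H_{n-1}(U_{s})\rightarrow H_{n-1}(U_{s+1/2},\,U_{s+1/2}|\R)
\]
is nonzero.
\end{corollary}

\begin{proof}
Suppose all of these homomorphisms vanish. If $U_{s}$ carries $S_{0}$, then
$U_{s+1/2}$ carries $S_{1}$, by Proposition \ref{P:carry}. Applying $\tau^{-1}$,
we find that $U_{s-1/2}$ carries $S_{0}$.

Since $S_{0}\times I^{q}$ is compact, $U_{s}$ contains it for large $s$. By
induction, $U_{s}$ carries $S_{0}$ for arbitrarily negative $s$. But
$U_{s}|S_{0}$ is empty once $s$ is sufficiently negative.
\end{proof}

\section{Compactifications}\label{S:compactifications}

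\subsection{Compactifications of the examples}

\begin{theorem}\label{T:examples}
Let $P$ be as in Example \ref{E:P}, and let $0\leq q\leq\infty$.
\begin{enumerate}
\item If $q\geq n_{j}-1$ for all $j$, then $P\times I^{q}$ is
$\cZ$-compactifiable.

\item If $q\leq n_{j}-2$ for infinitely many $j$, then $P\times I^{q}$ is not
$\cZ$-compactifiable.
\end{enumerate}
Moreover, $P$ is contractible.
\end{theorem}

\begin{proof}
The first assertion follows from Corollary \ref{C:stages} and Theorem
\ref{T:GG}. With $q=\infty$, the same results show that $P\times Q$ deformation
retracts onto $P_{0}\times Q$. Since $P_{0}$ is a disk, $P$ is contractible.

For the second assertion, suppose $X=P\times I^{q}$ is $\cZ$-compactifiable.
Regard $\theta$ as a map on the complement of $\{0\}\times I^{q}$, and let
$\Omega'$, $\Omega$, $f$ and $h$ be given by Lemma \ref{L:converse}. Choose $j$
with $q\leq n_{j}-2$ so large that $G=L_{j}\times I^{q}$ lies in $\Omega'$ and
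misses $h_{1}(\Omega')$. Write $n=n_{j}$.

Let $\widetilde{\Omega}\rightarrow\Omega$ be the pullback of
$\R\rightarrow\R/\Z$ under $\theta$. The preimage $\widetilde{G}$ of $G$ is a
copy of $\widetilde{L}\times I^{q}$. The space $\widetilde{\Omega}$ is the union
of $\widetilde{G}$ and the closed set
\[
T=\widetilde{\Omega}-\bigl((\widetilde{L}-\R)\times I^{q}\bigr),
\]
and these meet in $\R\times I^{q}$. Since $f$ is homotopic to $\theta$, it lifts
to a map $g:\widetilde{\Omega}\rightarrow\R$ with $g\tau=g+1$. Put
$W_{s}=g^{-1}(-\infty,s)$ and $U_{s}=W_{s}\cap\widetilde{G}$.

Lift $h|_{G\times I}$ to a homotopy
$\widetilde{G}\times I\rightarrow\widetilde{\Omega}$ that begins with the
inclusion. It ends in $T$, and $g$ varies by less than $1/2$ along each of its
tracks. For every $s$, it therefore deforms $U_{s}$ into $T$ within
$W_{s+1/2}$. So the homomorphism
\[
H_{n-1}(U_{s})\rightarrow H_{n-1}(W_{s+1/2},\,W_{s+1/2}\cap T)\cong
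H_{n-1}(U_{s+1/2},\,U_{s+1/2}|\R)
\]
is zero for every $s$. This contradicts Corollary \ref{C:descent}.
\end{proof}

Theorems \ref{T:A} and \ref{T:B} are the cases $n_{j}=n$ and $n_{j}=j+2$.

\subsection{Pulling back a compactification}

We now prepare for Theorem \ref{T:C}. The first lemma says that
$\cZ$-compactifications pull back along deformations that become track-faithful
in the limit at infinity. It is a form of \cite[Prop.~1.6]{Fer00} and of the
$\cZ$-set criterion in \cite[\S 3]{GuMo19}, and we include the short proof.

\begin{lemma}\label{L:pullback}
Let $\overline{W}=W\sqcup Z$ be a $\cZ$-compactification, with metric $d$. Let
$\rho:V\rightarrow W$ be a proper map, $\iota:W\rightarrow V$ a map, and $F$ a
homotopy from $\id_{V}$ to $\iota\rho$. Suppose that
\[
d(\rho\iota(w),w)\rightarrow0\qquad\text{and}\qquad
\diam_{d}\rho F(\{v\}\times I)\rightarrow0
\]
as $w$ and $v$ leave compact sets. Then $V$ is $\cZ$-compactifiable.
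\end{lemma}

\begin{proof}
Let $V^{+}$ be the one-point compactification, and identify $V$ with the graph
of $\rho$ in $V^{+}\times\overline{W}$. Since $\rho$ is proper, adding
$\{\infty\}\times Z$ yields a compact metric space $\overline{V}=V\sqcup Z$.
Projection extends $\rho$ to $\overline{V}$, and a sequence in $\overline{V}$
converges to a point of $Z$ exactly when its image does. The hypotheses
therefore say that $\iota$ and $F$ extend continuously by the identity on $Z$.

Let $H$ be a homotopy of $\overline{W}$ as in the definition of a
$\cZ$-compactification. Let $\delta:\overline{V}\rightarrow[0,1]$ be continuous
with zero set $Z$. Then
\[
(v,t)\longmapsto
\begin{cases}
F(v,t/\delta(v)) & \text{if }t<\delta(v),\\
\iota H(\rho(v),\,t-\delta(v)) & \text{if }t\geq\delta(v)
\end{cases}
\]
is continuous, because the extension of $F$ fixes $Z$. It is the identity for
$t=0$, and it takes values in $V$ for $t>0$.
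\end{proof}

Call an open cover of $W$ \emph{small at infinity} if it is locally finite, its
members have compact closure, and for each $\varepsilon>0$ only finitely many
of them have $d$-diameter greater than $\varepsilon$. Such covers exist by local
compactness.

\begin{corollary}\label{C:CE}
If $\rho:V\rightarrow W$ is a proper cell-like map between ANRs and $W$ is
$\cZ$-compactifiable, then so is $V$.
\end{corollary}

\begin{proof}
By \cite{Hav75}, $\rho$ is a fine homotopy equivalence. In particular, for each
open cover $\mathcal{U}$ of $W$ there is a map $\iota$ such that $\rho\iota$ is
$\mathcal{U}$-close to $\id_{W}$ and $\iota\rho$ is
$\rho^{-1}(\mathcal{U})$-homotopic to $\id_{V}$. Take $\mathcal{U}$ small at
infinity and apply Lemma \ref{L:pullback}.
\end{proof}

The collapse in Lemma \ref{L:prism}(1) was built simplex by simplex. For ANRs we
substitute an exact collapse onto the region under a graph, followed by a small
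deformation.

\begin{lemma}\label{L:region}
Let $A$ be a closed ANR subset of an ANR $T$, and let $\mathcal{V}$ be an open
cover of $T\times I$. Then there is a map $\lambda:T\rightarrow I$, equal to $1$
on $A$, with the following property. The region
\[
T_{\lambda}=\{(x,t)\in T\times I\mid t\leq\lambda(x)\}
\]
admits a $\mathcal{V}$-homotopy $F:T_{\lambda}\times I\rightarrow T_{\lambda}$
with $F_{0}=\id$ and $F_{1}(T_{\lambda})\subseteq(T\times\{0\})\cup(A\times I)$.
\end{lemma}

\begin{proof}
Fix a metric on $T$. Choose a continuous $\eta:T\rightarrow(0,1)$ so that, for
every $(x,t)$, some member of $\mathcal{V}$ contains all $(x',t')$ with
$\dist(x',x)\leq\eta(x)$ and $|t'-t|\leq5\eta(x)$.

Since $A$ and $T$ are ANRs, arbitrarily small homotopies of $T$, fixed on $A$,
pull a neighborhood of $A$ into $A$ \cite[Ch.~IV]{Hu65}. So there are an open
set $U_{1}\supseteq A$ and a homotopy $h$ of $T$ with $h_{0}=\id$,
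$h_{s}|_{A}=\id$ and $h_{1}(U_{1})\subseteq A$, such that
\[
\dist(h_{s}(x),x)\leq\eta(x)\qquad\text{and}\qquad
|\eta(h_{s}(x))-\eta(x)|\leq\eta(x)^{2}
\]
for all $x$ and $s$. Because $h$ fixes $A$, we can go on to choose open
neighborhoods $U_{2},U_{3},\dots$ of $A$ with
\[
\overline{U_{i+1}}\subseteq U_{i},\qquad h(U_{i+1}\times I)\subseteq U_{i},
\qquad\textstyle\bigcap_{i}U_{i}=A.
\]

Let $\mu_{i}:T\rightarrow I$ be continuous, equal to $1$ on
$\overline{U_{i+1}}$ and to $0$ off $U_{i}$. Then $\mu=\sum_{i}\mu_{i}$ is a
continuous map into $[0,\infty]$. It is infinite on $A$, vanishes off $U_{1}$,
and lies between $i-1$ and $i$ on $U_{i}-U_{i+1}$. It follows that
$\mu(h_{s}(x))\geq\mu(x)-2$ everywhere. Put $\lambda=\min\{1,\eta\mu\}$. We have
$(1-\eta(x))\eta(x)\leq\eta(h_{s}(x))\leq2\eta(x)$, and therefore
\begin{equation}
\lambda(h_{s}(x))\geq(1-\eta(x))\lambda(x)-4\eta(x)\geq\lambda(x)-5\eta(x).
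\label{Eq:drop}
\end{equation}

For $(x,t)\in T_{\lambda}$, define
\[
F_{s}(x,t)=\bigl(h_{s}(x),\ \min\{t,\lambda(h_{s}(x))\}\bigr).
\]
Then $F_{0}=\id$, and (\ref{Eq:drop}) shows that $F$ is a
$\mathcal{V}$-homotopy. If $x\in U_{1}$, then $F_{1}(x,t)\in A\times I$.
Otherwise $t=\lambda(x)=0$, and $F_{1}(x,t)\in T\times\{0\}$.
\end{proof}

\begin{proposition}\label{P:ANRprism}
Let $A$ be a closed ANR subset of an ANR $T$. If
$W=(T\times\{0\})\cup(A\times I)$ is $\cZ$-compactifiable, then so is $T\times I$.
\end{proposition}

\begin{proof}
Choose a locally finite cover $\mathcal{U}$ of $T\times I$ by open sets with
compact closure, whose trace on $W$ is small at infinity. Apply Lemma
\ref{L:region} to a star-refinement $\mathcal{V}$ of $\mathcal{U}$. Let
$\rho=F_{1}:T_{\lambda}\rightarrow W$, and let $\iota:W\rightarrow T_{\lambda}$
be the inclusion.

The map $\rho$ is $\mathcal{V}$-close to the identity, so it is proper and
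$d(\rho\iota(w),w)\rightarrow0$. Each track of $F$, together with its image
under $\rho$, lies in the star of a member of $\mathcal{V}$, hence in a member
of $\mathcal{U}$. By Lemma \ref{L:pullback}, $T_{\lambda}$ is
$\cZ$-compactifiable.

The retraction $(x,t)\mapsto(x,\min\{t,\lambda(x)\})$ of $T\times I$ onto
$T_{\lambda}$ is proper, and the straight-line deformation to it is
track-faithful. A second application of Lemma \ref{L:pullback} finishes the proof.
\end{proof}

\subsection{Compactifications of finite-dimensional ANRs}

Write $\Map(\pi)$ for the mapping cylinder of $\pi$, with the range at parameter
$0$. A \emph{mapping cylinder neighborhood} of a subset $X$ of a manifold is a
codimension zero submanifold $M$ containing $X$ for which
$(M,X)\approx(\Map(\pi),X)$, where $\pi:\partial M\rightarrow X$ is proper. We
need two published results.

\begin{theorem}[{Quinn \cite[\S 3.1]{Qui79}, extending Miller \cite{Mil76}}]
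\label{T:Quinn}
Let $X$ be an ANR of dimension at most $N-3$, embedded as a closed $1$-LCC
subset of an $N$-manifold without boundary, where $N\geq6$. Then $X$ has a
mapping cylinder neighborhood.
\end{theorem}

\begin{theorem}[{Gu--Guilbault \cite{GuGu20}, with \cite{ChSi76}}]\label{T:GuGu}
Let $M$ be a manifold of dimension at least $5$, possibly with noncompact
boundary. If $M\times Q$ is $\cZ$-compactifiable, then so is $M\times I$.
\end{theorem}

Here \emph{$1$-LCC} means that small loops in the complement of $X$ bound small
singular disks in that complement. The second theorem is stated in
\cite{GuGu20} under the three conditions of Chapman and Siebenmann. By
\cite{ChSi76}, those conditions hold exactly when $M\times Q$ is
$\cZ$-compactifiable.

\begin{proof}[Proof of Theorem \ref{T:C}]
Let $N=\max\{2n+1,6\}$. We show that $X\times I^{N+1}$ is $\cZ$-compactifiable.

The compactum $X^{+}$ has dimension $n$. Since $N\geq2n+1$ and $N\geq n+3$, a
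generic map $X^{+}\rightarrow\R^{N}$ is an embedding that misses every
$2$-simplex with rational vertices. Such an embedding is $1$-LCC. Delete the
image of the point at infinity and apply Theorem \ref{T:Quinn}. We get a
mapping cylinder neighborhood $M=\Map(\pi)\subseteq\R^{N}$ of $X$. The map
$\pi$ is onto, since $X$ has empty interior in $\R^{N}$.

The retraction $r:M\rightarrow X$ along cylinder lines is proper, and its point
inverses are cones. By Corollary \ref{C:CE}, applied to $r\times\id_{Q}$, the
space $M\times Q$ is $\cZ$-compactifiable. By Theorem \ref{T:GuGu}, so is
$M\times I$.

We claim that $\Map(r)\approx M\times I$. For a disk $\Theta$ and an arc
$\alpha\subseteq\partial\Theta$, let $M(\Theta,\alpha)$ be the quotient of
$\partial M\times\Theta$ in which $(m,a)$ is identified with $(m',a)$ whenever
$a\in\alpha$ and $\pi(m)=\pi(m')$. Its homeomorphism type does not depend on
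the pair $(\Theta,\alpha)$. Taking the square $I^{2}$ and its left side gives
$M\times I$. Taking the square with its bottom side crushed to a point, and the
image of the left side, gives $\Map(r)$. This proves the claim, so $\Map(r)$ is
$\cZ$-compactifiable.

Let $T=X\times I^{N}$, and let $e:\R^{N}\rightarrow I^{N}$ be an embedding. The
map $(r,e):M\rightarrow T$ is injective and proper, so its image $A$ is a closed
copy of $M$. Under this identification, the projection $T\rightarrow X$
restricts to $r$. It therefore induces a map
\[
W=(T\times\{0\})\cup(A\times I)\longrightarrow\Map(r).
\]
This is a proper map between ANRs, and its point inverses are points and
$N$-cubes. So $W$ is $\cZ$-compactifiable, by Corollary \ref{C:CE}. By
Proposition \ref{P:ANRprism}, the same is true of $T\times I=X\times I^{N+1}$.
\end{proof}

\section{Applications and remaining questions}\label{S:applications}

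\subsection{Applications to stabilization numbers}

\begin{corollary}
Every element of $\{0,1,2,\dots,\infty\}$ equals $s(X)$ for some contractible
locally finite polyhedron $X$.
\end{corollary}

\begin{proof}
By Theorems \ref{T:A} and \ref{T:B}, we have $s(P^{3}\times I^{2})=0$,
$s(P^{3}\times I)=1$, $s(P^{n})=n-1$ for $n\geq3$, and $s(P^{\infty})=\infty$.
\end{proof}

\begin{remark}
Let $s_{n}$ be the largest value of $s$ on stably $\cZ$-compactifiable ANRs of
dimension $n$. We have shown that
\[
n-1\leq s_{n}\leq2n+2\qquad(n\geq3),
\]
and the same bounds hold if only polyhedra are allowed. This determines the
order of growth of $s_{n}$, but we have not determined its exact value. We also
do not know whether one interval factor suffices for every $2$-dimensional
polyhedron.
\end{remark}

\subsection{Applications to cell-like maps}

Zeeman's conjecture \cite{Zee64} asserts that a compact contractible
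$2$-polyhedron becomes PL collapsible after multiplication by $I$; see
\cite{Dyn26} for recent progress. By \cite{BCC78}, no fixed cube does the same
in all dimensions. One might hope to restore a uniform statement by allowing
compact collapses, or even arbitrary cell-like maps. For contractible polyhedra
that succeeds trivially. For polyhedra with the homotopy type of a circle it
already fails.

\begin{theorem}
For $n\geq3$ and finite $q$, the following are equivalent.
\begin{enumerate}
\item $q\geq n-1$.

\item $L^{n}\times I^{q}$ collapses compactly onto a circle.

\item There is a cell-like map of $L^{n}\times I^{q}$ onto a circle.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{P:block} shows that (1) implies (2). Compact collapses have
contractible point inverses, so (2) implies (3).

Suppose $f:L^{n}\times I^{q}\rightarrow\R/\Z$ is cell-like. Then $f$ is a
homotopy equivalence \cite{Hav75}, and so is $\theta$, by Proposition
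\ref{P:block}. After reflecting the circle if necessary, $f$ is homotopic to
$\theta$. Hence it lifts to a proper cell-like map
$g:\widetilde{L}\times I^{q}\rightarrow\R$ with $g\tau=g+1$. The restriction of
$g$ over each $(-\infty,s)$ is again a proper cell-like map between ANRs, so
every $U_{s}$ is contractible. By Corollary \ref{C:descent}, we cannot have
$q\leq n-2$.
\end{proof}

\begin{thebibliography}{GuGul23}

\bibitem[BCC78]{BCC78} I. Berstein, M. M. Cohen and R. Connelly,
\emph{Contractible, non-collapsible products with cubes}, Topology \textbf{17}
(1978), 183--187.

\bibitem[ChSi76]{ChSi76} T. A. Chapman and L. C. Siebenmann, \emph{Finding a
boundary for a Hilbert cube manifold}, Acta Math. \textbf{137} (1976), 171--208.

\bibitem[Coh75]{Coh75} M. M. Cohen, \emph{Dimension estimates in collapsing
$X\times I^{q}$}, Topology \textbf{14} (1975), 253--256.

\bibitem[Die68]{Die68} P. Dierker, \emph{Note on collapsing $K\times I$ where
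$K$ is a contractible polyhedron}, Proc. Amer. Math. Soc. \textbf{19} (1968),
425--428.

\bibitem[Dyn26]{Dyn26} I. Dynnikov, \emph{On Zeeman's collapsibility conjecture
for non-standard polyhedra}, arXiv:2608.23331.

\bibitem[Fer80]{Fer80} S. Ferry, \emph{Homotopy, simple homotopy and compacta},
Topology \textbf{19} (1980), 101--110.

\bibitem[Fer00]{Fer00} S. Ferry, \emph{Stable compactifications of polyhedra},
Michigan Math. J. \textbf{47} (2000), 287--294.

\bibitem[FrPi90]{FrPi90} R. Fritsch and R. A. Piccinini, \emph{Cellular
structures in topology}, Cambridge University Press, 1990.

\bibitem[GuGu20]{GuGu20} S. Gu and C. R. Guilbault, \emph{Compactifications of
manifolds with boundary}, J. Topol. Anal. \textbf{12} (2020), 1073--1101.

\bibitem[Gui01]{Gui01} C. R. Guilbault, \emph{A non-$\cZ$-compactifiable
polyhedron whose product with the Hilbert cube is $\cZ$-compactifiable}, Fund.
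Math. \textbf{168} (2001), 165--197.

\bibitem[Gui14]{Gui14} C. R. Guilbault, \emph{Weak $\cZ$-structures for some
classes of groups}, Algebr. Geom. Topol. \textbf{14} (2014), 1123--1152.

\bibitem[GuGul23]{GuGul23} C. R. Guilbault and D. Gulbrandsen, \emph{A
generalized theory of expansions and collapses with applications to
$\cZ$-compactification}, arXiv:2311.02852.

\bibitem[GuMo19]{GuMo19} C. R. Guilbault and M. A. Moran, \emph{Proper homotopy
types and $\cZ$-boundaries of spaces admitting geometric group actions}, Expo.
Math. \textbf{37} (2019), 292--313.

\bibitem[Hav75]{Hav75} W. E. Haver, \emph{Mappings between ANRs that are fine
homotopy equivalences}, Pacific J. Math. \textbf{58} (1975), 457--461.

\bibitem[Hu65]{Hu65} S.-T. Hu, \emph{Theory of retracts}, Wayne State
University Press, 1965.

\bibitem[Lic70]{Lic70} W. B. R. Lickorish, \emph{On collapsing $X^{2}\times I$},
Topology of Manifolds, Markham, Chicago, 1970, 157--160.

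\bibitem[Mil76]{Mil76} R. T. Miller, \emph{Mapping cylinder neighborhoods of
some ANR's}, Ann. of Math. \textbf{103} (1976), 417--427.

\bibitem[Qui79]{Qui79} F. Quinn, \emph{Ends of maps, I}, Ann. of Math.
\textbf{110} (1979), 275--331.

\bibitem[Zee64]{Zee64} E. C. Zeeman, \emph{On the dunce hat}, Topology
\textbf{2} (1964), 341--358.

\end{thebibliography}
\end{document}
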